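\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\card}{card}

\title{The critical threshold for fixation in the \\ one-dimensional constrained voter model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the constrained voter model, individuals hold one of the opinions $1,\ldots,F$ and imitate only those neighbors whose opinion is within distance $\theta$ of their own. Lanchier and Scarlatos proved that the process on the integers fluctuates when $F\le 2\theta+1$, and that it fixates when $F/\theta$ is large enough and the opinions are equally likely, or when the extreme opinions are initially frequent enough. We complete the phase diagram: starting from any product measure with positive densities, the process fixates if and only if $F\ge 2\theta+2$. Throughout this region, the final domains have exponential tails, consensus on a path or a cycle is exponentially unlikely, and the probability that an individual changes her opinion after time $t$ is $\exp(-\Theta(t^{1/3}))$. These results extend to every opinion graph with diameter larger than $2\theta$.
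\end{abstract}

\section{Introduction}

The voter model \cite{CS,HL} describes a population in which each individual repeatedly copies the opinion of a neighbor. V\'azquez, Krapivsky and Redner \cite{VKR} studied a variant with three ordered opinions in which the two extremes ignore each other. Lanchier and Scarlatos \cite{LS13} extended this variant to any number of opinions and any confidence threshold, and asked when the one-dimensional system freezes. This paper answers their question for all parameters and all initial densities.

\medskip\noindent{\bf Model description} --
Let $\Omega$ be a set of $F\ge2$ opinions, in which each pair of distinct opinions is declared either {\bf compatible} or {\bf incompatible}. We write $N(i)$ for the set of opinions compatible with $i$, and stress that $i\notin N(i)$. The individuals occupy the vertices, or sites, of a graph, which will be $\Z$, a finite path or a cycle. Their opinions $\eta_t(x)\in\Omega$ evolve according to the generator
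$$ Lf(\eta)\ =\ \sum_x\,\sum_{y\sim x}\ \ind\{\eta(y)\in N(\eta(x))\}\,[f(\eta^{y\to x})-f(\eta)], $$
where $\eta^{y\to x}$ is the configuration $\eta$ with the opinion at $x$ replaced by the opinion at $y$. The {\bf constrained voter model} with threshold $\theta\in\{1,2,\ldots\}$ is the case
$$ \Omega=\{1,\ldots,F\},\qquad N(i)=\{j\in\Omega: 0<|i-j|\le\theta\}. $$
The initial opinions are independent, with densities
\begin{equation}\label{eq:initial}
\rho_j\ :=\ P(\eta_0(x)=j)\ >\ 0\qquad\hbox{for all }j\in\Omega,
\end{equation}
and we set $\rho(A):=\sum_{j\in A}\rho_j$. The process {\bf fixates} if almost surely every individual changes her opinion finitely many times. It {\bf fluctuates} if almost surely every individual does so infinitely many times. An edge is a {\bf blockade} when its endpoints hold incompatible opinions. It is a {\bf permanent blockade} if it is a blockade at time zero and neither endpoint ever changes opinion.

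\medskip\noindent{\bf Main results} --
By \cite[Theorem 1]{LS13}, the constrained voter model on $\Z$ fluctuates when $F\le2\theta+1$. For $F\ge2\theta+2$, Theorem 2 of the same paper gives fixation, assuming $\rho_1=\rho_F$ and $\rho_2=\cdots=\rho_{F-1}$, in three situations: when $\rho_2$ is small enough; when the densities are uniform, $F$ is large and $\theta/F<0.2185$; and when $F=4$, $\theta=1$ and $\rho_2<0.2134$. In their later work \cite{LS17}, the authors extended the range for uniform densities and large $\theta$ to
$$ F/\theta\ >\ (10+\sqrt{10})/3\ \approx\ 4.39. $$
To our knowledge, these are the best results available. They leave open a wide range of parameters, including the model with four equally likely opinions and threshold one, which is expected in \cite{LS13} to fixate. They also leave open whether the initial densities affect the outcome. Our first theorem settles both points.

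\begin{theorem}\label{th:main}
Assume \eqref{eq:initial}. The constrained voter model on $\Z$ fixates if and only if $F\ge2\theta+2$.
\end{theorem}

In particular, fixation occurs however rare the extreme opinions are. The second theorem describes how the system freezes.

\begin{theorem}\label{th:rates}
Assume \eqref{eq:initial} and $F\ge2\theta+2$. There exist $c,C>0$, depending only on the parameters and the densities, such that the following hold.
\begin{enumerate}
\item[a.] For the process on $\Z$ and all integers $L\ge1$,
$$ P([0,L]\hbox{ contains no permanent blockade})\ \le\ Ce^{-cL}. $$
\item[b.] For the process on a path or a cycle with $L$ vertices, the probability that there is no permanent blockade, and hence the probability of consensus, is at most $Ce^{-cL}$.
\item[c.] For the process on $\Z$ and all $t\ge1$,
$$ \exp(-Ct^{1/3})\ \le\ P(\hbox{the opinion at the origin changes after time }t)\ \le\ C\exp(-ct^{1/3}). $$
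\end{enumerate}
\end{theorem}

The first two bounds are optimal up to the constants, since $L$ given individuals all start with opinion 1 with probability $\rho_1^L$. Part b contrasts with the case $F\le2\theta+1$, where the probability of consensus is bounded below uniformly in the graph \cite[Theorem 1]{LS13}.

The proofs do not use the ordering of the opinions. Let $H$ be the {\bf incompatibility graph}, whose vertices are the opinions and whose edges are the incompatible pairs.

\begin{theorem}\label{th:general}
Consider any compatibility relation. Assume \eqref{eq:initial} and that $\rho(N(u))<1/2$ for at least one opinion $u$. Then the process on $\Z$ fixates if and only if $H$ is connected. In this case the conclusions of Theorem \ref{th:rates} hold, provided, for the lower bound in part c, that there is at least one compatible pair.
\end{theorem}

The ``only if'' parts of Theorems \ref{th:main} and \ref{th:general} are due to Lanchier and Scarlatos \cite{LS13,LS17}. We do not claim that the constant $1/2$ in Theorem \ref{th:general} is optimal.

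In \cite{LS17}, the opinions are the vertices of a connected {\bf opinion graph}, and distinct opinions are compatible when their graph distance is at most $\theta$. It is shown there that, if the diameter exceeds $2\theta$, then \emph{some} densities lead to fixation. In fact all of them do.

\begin{corollary}\label{cor:graphs}
Assume \eqref{eq:initial}. The process on $\Z$ fixates if the opinion graph has diameter larger than $2\theta$, or if $\card N(i)<F/2$ for all $i$. When the opinion graph is a tree, the process fixates if and only if the diameter is larger than $2\theta$.
\end{corollary}

This covers, for all positive densities, the cycles with at least $4\theta+1$ vertices and the hypercubes of dimension at least $2\theta+1$.

The proofs of fixation in \cite{LS13,LS17} weigh the initial blockades against the initial active edges, and so require the former to be abundant. We make a comparison at a large spatial scale $n$ instead. Call family of a site the set of individuals who inherit its initial opinion. We use a word, called a barrier, that begins and ends with $u$ and that no single family can break. A submartingale shows that, with probability at least $(n+1)^{-2\rho(N(u))}$, a barrier is not attacked by any family born within distance $n$. Breaking such a barrier costs the life of a family that has traveled distance $n$, and these families have density at most $2/(n+1)$. When $\rho(N(u))<1/2$ and $n$ is large, there are too few of them, however unlikely the word is.

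Several ingredients have precedents. The reduction to a finite interval in which every blockade is broken from within goes back to Bramson and Griffeath \cite{BG} and is also used in \cite{LS13,LS17}. Our estimate for barriers is a bound on a persistence probability. For the ordinary voter model, the exact persistence exponent was found by Derrida, Hakim and Pasquier \cite{DHP}, and it is applied heuristically to three opinions in \cite{VKR}. Our bound is cruder but remains valid when interfaces freeze and unfreeze. Finally, for a population on the complete graph, Berenbrink, G\"otte, Hoefer and Koglin \cite{BGHK} use a ratio of numbers of supporters as a submartingale and derive a Chernoff bound from negative correlations. Lemmas \ref{lem:drift} and \ref{lem:product} are similar in spirit, but concern spatial quantities.

\medskip\noindent{\bf Structure of the paper} --
Section \ref{sec:families} constructs the families. Section \ref{sec:condition} proves a pathwise inequality between barriers and traveling families that must hold wherever there is no permanent blockade. Sections \ref{sec:sub} and \ref{sec:deviation} show that this inequality is exponentially unlikely, and Sections \ref{sec:space} and \ref{sec:time} deduce the bounds of Theorem \ref{th:rates}. In all these sections, the compatibility relation is arbitrary subject to
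\begin{equation}\label{eq:standing}
H\hbox{ is connected}\qquad\hbox{and}\qquad\beta:=\rho(N(u))<1/2\ \hbox{ for some fixed }u\in\Omega.
\end{equation}
Section \ref{sec:end} checks \eqref{eq:standing} for the constrained voter model and completes the proofs.

\section{Construction of the families}\label{sec:families}

We use the graphical representation of Harris \cite{H}. For each ordered pair of neighbors in $\Z$, arrows $x\to y$ appear at the times of a rate one Poisson process. These processes are independent of each other and of $\eta_0$. To include finite paths, we allow a deterministic set of edges to be {\bf cut}, meaning that the arrows across them are erased. No constant will depend on this set.

An edge is {\bf active} if it is not cut and its endpoints hold compatible opinions. An arrow $x\to y$ is active if its edge is active just before it appears, in which case $y$ adopts the opinion at $x$. Almost surely, the arrows occur at distinct positive times and, for each $t$, infinitely many edges on both sides of the origin carry no arrow up to time $t$. The process is therefore well defined. Intervals are always intervals of integers, and edges are regarded as intervals with two sites.

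The {\bf ancestor} $a_t(x)$ is defined by setting $a_0(x)=x$ and copying the ancestor of $x$ to $y$ at each active arrow $x\to y$. Thus $\eta_t(x)=\eta_0(a_t(x))$. Unlike in \cite{LS13}, an arrow between two equal opinions is not active, so the ancestor of a site changes exactly when its opinion does. The {\bf family} $z$ is the set
$$ I_t(z)\ :=\ \{x:a_t(x)=z\}. $$
It is {\bf dead} when this set is empty, in which case it remains dead, and it {\bf visits} $y$ at time $t$ if $y\in I_t(z)$. Copying between nearest neighbors keeps the map $x\mapsto a_t(x)$ nondecreasing. This has the following consequences.
\begin{itemize}
\item The living families are finite intervals, arranged in the order of their labels. If two adjacent sites belong to families $z<z'$, then every family strictly between $z$ and $z'$ is dead.
\item An active arrow transfers one site from a family to an adjacent family. The sites visited by family $z$ up to any time form an interval containing $z$.
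\end{itemize}
Let $\tau(x)\in(0,\infty]$ be the first time the opinion at $x$ changes. For an edge $e=\{x,x+1\}$, set
$$ \sigma(e)\ :=\ \begin{cases}\min(\tau(x),\tau(x+1))&\hbox{if $e$ is a blockade at time zero,}\\ 0&\hbox{otherwise.}\end{cases} $$
Then $e$ is a permanent blockade if and only if $\sigma(e)=\infty$. In all cases,
\begin{equation}\label{eq:nocross}
\hbox{no active arrow crosses $e$ at a time }t\le\sigma(e).
\end{equation}

\section{Sufficient condition for fixation}\label{sec:condition}

The two lemmas of this section hold pathwise. For $e=\{x,x+1\}$ with $\sigma(e)<\infty$, let
$$ J(e)\ :=\ [a_{\sigma(e)}(x),\,a_{\sigma(e)}(x+1)]. $$
We say that a finite interval $J$ is {\bf cleared} if $\sigma(e)<\infty$ and $J(e)\subset J$ for every edge $e\subset J$.

\begin{lemma}\label{lem:cleared}
If $[0,L]$ contains no permanent blockade, then it is contained in a cleared interval.
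\end{lemma}

\begin{proof}
We first show that, if $\sigma(e)<\infty$, then $J(e)$ contains $e=\{x,x+1\}$ and is cleared. This is immediate when $\sigma(e)=0$, since then $J(e)=e$. Otherwise, we may assume by symmetry that $\sigma(e)=\tau(x)<\tau(x+1)$. By \eqref{eq:nocross}, the arrow at this time comes from $x-1$, so $J(e)=[z,x+1]$ for some $z<x$.

Let $e'=\{x',x'+1\}$ with $z\le x'<x$. Family $z$ first visits $x'+1$ at some time $s\le\sigma(e)$, by means of an active arrow across $e'$. Hence $s':=\sigma(e')<s$ by \eqref{eq:nocross}. At time $s'$, family $z$ is alive and has no site to the right of $x'$, so $a_{s'}(x')\ge z$. Since $s'<\tau(x+1)$, we also have
$$ a_{s'}(x'+1)\ \le\ a_{s'}(x+1)\ =\ x+1. $$
Thus $J(e')\subset J(e)$, and $J(e)$ is cleared.

Now take the union of the intervals $J(e)$ over all edges $e\subset[0,L]$. Consecutive ones overlap, so the union is an interval and each of its edges lies in one of them. It is therefore cleared, and it contains $[0,L]$.
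\end{proof}

Since $H$ is connected and has at least two vertices, we can fix a word $\omega=(\omega_1,\ldots,\omega_\ell)$ and an index $k<\ell$ such that
\begin{itemize}
\item $\omega_1=\omega_\ell=u$ and consecutive letters are incompatible,
\item every opinion appears in $(\omega_1,\ldots,\omega_k)$ and also in $(\omega_{k+1},\ldots,\omega_\ell)$.
\end{itemize}
An interval $K=[y,y']$ with $\ell$ sites is a {\bf barrier} if the initial opinions in $K$ spell $\omega$. Its {\bf central edge} joins its $k$th and $(k+1)$st sites. Given an integer $n\ge1$, to be chosen later, we let
\begin{equation}\label{eq:threats}
\begin{aligned}
B^-(K)&:=\{z\in[y-n,y-1]:\eta_0(z)\in N(u)\},\\
B^+(K)&:=\{z\in[y'+1,y'+n]:\eta_0(z)\in N(u)\}.
\end{aligned}
\end{equation}
The barrier is {\bf sheltered} if no family in $B^-(K)$ ever visits $y$ and no family in $B^+(K)$ ever visits $y'$. Finally, a {\bf trip} with origin $z$ is a pair $(z,\pm)$ such that family $z$ visits $z\pm n$ at some time. Each site is the origin of at most two trips.

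\begin{lemma}\label{lem:count}
Let $J$ be cleared. In any collection of pairwise disjoint sheltered barriers contained in $J$, the number of barriers is at most the number of trips with origin in $J$.
\end{lemma}

\begin{proof}
Let $K=[y,y']$ be one of the barriers and $e=\{x,x+1\}$ its central edge, so that $\sigma(e)<\infty$. Suppose that $\sigma(e)=\tau(x)<\tau(x+1)$.

If $v\in[y,x]$ satisfies $\tau(v)<\tau(v+1)$, then the arrow that changes $v$ at time $\tau(v)$ cannot come from $v+1$, because the initial opinions at these two sites are incompatible. It therefore comes from $v-1$. If moreover $v>y$, the initial opinions at $v-1$ and $v$ are also incompatible, which forces $\tau(v-1)<\tau(v)$. By downward induction,
$$ \tau(y)<\tau(y+1)<\cdots<\tau(x)<\tau(x+1), $$
and each $v\in[y,x]$ is taken at time $\tau(v)$ by a family $z_v<v$ with $\eta_0(z_v)\in N(\eta_0(v))$. At that time, the sites $v$ and $v+1$ belong to the families $z_v$ and $v+1$, so
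\begin{equation}\label{eq:dead}
\hbox{every family strictly between $z_v$ and $v+1$ is dead at time }\tau(v).
\end{equation}
For $v<x$, the family $z_{v+1}<v+1$ is alive after time $\tau(v)$, so $z_{v+1}\le z_v$. Writing $z:=z_y$, we get
$$ z_x\ \le\ z_{x-1}\ \le\ \cdots\ \le\ z_y\ =\ z\ <\ y. $$
Family $z$ visits $y$ and its opinion is in $N(u)$. Since $K$ is sheltered, $z<y-n$, and so $(z,+)$ is a trip.

By the choice of $\omega$, some $v\in[y,x]$ has $\eta_0(v)=\eta_0(z)$. No opinion is compatible with itself, so $z_v\ne z$, and therefore $z_x<z$. It follows first that
$$ z\ \in\ [z_x,x+1]\ =\ J(e)\ \subset\ J. $$
It also follows from \eqref{eq:dead} that family $z$ is dead at time $\tau(x)<\tau(x+1)$, so it never visits $x+1$. The rightmost site that it ever visits thus belongs to $K$. We assign the trip $(z,+)$ to $K$.

If instead $\sigma(e)=\tau(x+1)$, the mirror argument assigns to $K$ a trip $(z,-)$ with $z\in J$ such that the leftmost site ever visited by $z$ belongs to $K$. As the barriers are disjoint, no trip is assigned twice.
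\end{proof}

\section{Submartingale estimates}\label{sec:sub}

In this section we condition on $\eta_0$. For distinct sites $z$ and $y$, define
$$ g_t(z,y)\ :=\ \begin{cases}0&\hbox{if family $z$ has visited $y$ by time $t$,}\\ 1&\hbox{if it has died by time $t$ without visiting $y$,}\\ d/(d+m)&\hbox{otherwise,}\end{cases} $$
where $d\ge1$ is the distance from $y$ to $I_t(z)$ and $m:=\card I_t(z)$. Note that
\begin{equation}\label{eq:g}
g_0(z,y)=1-\frac1{|z-y|+1}\quad\hbox{and}\quad 0\le g_t(z,y)\le\ind\{z\hbox{ has not visited $y$ by time }t\}.
\end{equation}
In the third case of the definition, the family is bounded by a near edge, which faces $y$, and a far edge. An active arrow across one of them changes $g(z,y)$ to the following value:
\begin{equation}\label{eq:moves}
\begin{array}{l|cc}
&\hbox{the family gains a site}&\hbox{the family loses a site}\\ \hline
\hbox{near edge}&(d-1)/(d+m)&(d+1)/(d+m)\\
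\hbox{far edge}&d/(d+m+1)&d/(d+m-1)
\end{array}
\end{equation}
These formulas remain correct when the family reaches $y$, where they give 0, and when it dies, where they give 1. In the first two cases of the definition, $g(z,y)$ no longer changes. In particular,
\begin{equation}\label{eq:monotone}
g(z,y)\hbox{ cannot increase when $z$ gains a site and cannot decrease when $z$ loses one.}
\end{equation}

Let $X_t$ be a bounded function of finitely many of the variables $g_t(z,y)$. For an active edge $e=\{x,x+1\}$, denote by $\Delta_e^+X$ and $\Delta_e^-X$ the increments that the arrows $x\to x+1$ and $x+1\to x$ would produce. We say that $X$ has {\bf nonnegative drift} if, at all times,
$$ \Delta_e^+X+\Delta_e^-X\ \ge\ 0\qquad\hbox{for every active edge }e. $$
Each family is bounded by two edges, so $X$ jumps at a bounded rate. Both arrows across an active edge have rate one, so Dynkin's formula shows that a process with nonnegative drift is a submartingale.

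\begin{lemma}\label{lem:drift}
Let $y\le y'$, and let $B^-\subset(-\infty,y)$ and $B^+\subset(y',\infty)$ be finite sets of sites. Then
$$ G_t\ :=\ \prod_{z\in B^-}g_t(z,y)\ \prod_{z\in B^+}g_t(z,y') $$
has nonnegative drift. In particular, each $g_t(z,y)$ has nonnegative drift.
\end{lemma}

\begin{proof}
Once $G$ vanishes it stays at zero, so assume that $G>0$. The living families in $B^-$ then lie strictly to the left of $y$, and those in $B^+$ strictly to the right of $y'$. Hence no edge touches a family of each kind.

Let $e=\{x,x+1\}$ be active, and let $z<z'$ be the ancestors of its endpoints. Only the factors indexed by $z$ and $z'$ can be changed by an arrow across $e$. By symmetry, it suffices to treat the case where at least one of these two families is in $B^+$. Put $s:=x-y'+1$.
\begin{itemize}
\item If $z\in B^+$, then $e$ is its far edge. We have $s\ge2$, and the factor $g(z,y')$ is a positive multiple of $1/s$.
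\item If $z'\in B^+$, then $e$ is its near edge. We have $s\ge1$, and the factor $g(z',y')$ is a positive multiple of $s$.
\end{itemize}
By \eqref{eq:moves}, the arrow $x\to x+1$ replaces $s$ by $s+1$ in these factors, the reverse arrow replaces $s$ by $s-1$, and the multiplicative constants do not change. As a function of $s$, the product $G$ is therefore a positive multiple of $1/s$, of $s$, or of $1$. All three functions are convex, which gives $\Delta_e^+G+\Delta_e^-G\ge0$.
\end{proof}

The next lemma will replace independence between different regions of space.

\begin{lemma}\label{lem:product}
Let $W_1,\ldots,W_M$ be disjoint sets of sites. For each $i$, let $S^i_t$ be a bounded function of finitely many of the $g_t(z,y)$ with $z\in W_i$. Assume that it is nondecreasing in each of these variables and has nonnegative drift. If $\lambda>0$ and $\lambda S^i_t\le1$ for all $i$ and $t$, then $\prod_i(1-\lambda S^i_t)$ is a supermartingale.
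\end{lemma}

\begin{proof}
Let $U^i:=1-\lambda S^i\ge0$. An active arrow affects two families, one of which gains a site while the other loses it. At most two of the $U^i$ change and, if two do, then by \eqref{eq:monotone} their increments have opposite signs. Dropping the product of these increments gives
$$ \Delta_e^\pm\Big(\prod_iU^i\Big)\ \le\ \sum_i\,(\Delta_e^\pm U^i)\prod_{j\ne i}U^j. $$
Add the inequalities for the two signs. The resulting right-hand side is nonpositive because
$$ \Delta_e^+U^i+\Delta_e^-U^i\ =\ -\lambda\,(\Delta_e^+S^i+\Delta_e^-S^i)\ \le\ 0. $$
Thus $-\prod_iU^i$ has nonnegative drift.
\end{proof}

\section{Large deviation estimates}\label{sec:deviation}

We now show that a long interval is unlikely to be cleared. A {\bf window} is an interval $W$ with $w:=(\ell+2)n$ sites, which we divide into $n$ consecutive {\bf slots} of $\ell$ sites and a margin of $n$ sites at each end. If a slot $K=[y,y']$ is a barrier, let $G_t(K)$ be the product in Lemma \ref{lem:drift} for the sets \eqref{eq:threats}. Otherwise, let $G_t(K):=0$. Define
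$$ S_t(W)\ :=\ \sum_{K\ \mathrm{slot\ of}\ W}G_t(K)\ -\ \sum_{z\in W}\big(2-g_t(z,z-n)-g_t(z,z+n)\big). $$
Because of the margins, this only involves families $z\in W$, and $S_0(W)$ only depends on the initial opinions in $W$. Given $\eta_0$, the process $S_t(W)$ is nondecreasing in each variable $g_t$ and has nonnegative drift by Lemma \ref{lem:drift}. Also, $|S_t(W)|\le b:=2w$.

\begin{lemma}\label{lem:mean}
For all $n$ sufficiently large, $E\,S_0(W)\ge1$.
\end{lemma}

\begin{proof}
A slot is a barrier with probability $q:=\rho_{\omega_1}\cdots\rho_{\omega_\ell}>0$. Independently of this event and of each other, the sites at distance $d=1,\ldots,n$ on either side of the slot have their initial opinion in $N(u)$ with probability $\beta$. Using \eqref{eq:g} and the inequality $1-\beta r\ge(1-r)^\beta$ for $r\in[0,1]$, we get
$$ E\,G_0(K)\ =\ q\,\prod_{d=1}^n\Big(1-\frac\beta{d+1}\Big)^2\ \ge\ q\,\prod_{d=1}^n\Big(\frac d{d+1}\Big)^{2\beta}\ =\ q\,(n+1)^{-2\beta}. $$
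The second sum in $S_0(W)$ equals $2w/(n+1)\le2(\ell+2)$. Therefore
$$ E\,S_0(W)\ \ge\ q\,n\,(n+1)^{-2\beta}-2(\ell+2), $$
which tends to infinity with $n$ because $\beta<1/2$.
\end{proof}

From now on, $n$ is fixed so that $E\,S_0(W)\ge1$.

\begin{lemma}\label{lem:deviation}
There exist $c_1,C_1>0$ such that, for every finite interval $J$,
$$ P(J\hbox{ is cleared})\ \le\ C_1\exp(-c_1\card J). $$
\end{lemma}

\begin{proof}
Let $M:=\lfloor\card J/w\rfloor$ and choose disjoint windows $W_1,\ldots,W_M\subset J$. Let $D$ be the number of slots of these windows that are sheltered barriers, minus the number of trips with origin in these windows. Fewer than $w$ sites of $J$ lie outside the windows, so Lemma \ref{lem:count} gives
\begin{equation}\label{eq:inclusion}
\{J\hbox{ is cleared}\}\ \subset\ \{D\le b\}.
\end{equation}
Define $D_t$ in the same way as $D$, but taking into account only the visits made by time $t$. Finitely many families and target sites are involved, so $D_t=D$ for all large $t$. In addition, by \eqref{eq:g},
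$$ D_t\ \ge\ \Sigma_t\ :=\ S_t(W_1)+\cdots+S_t(W_M). $$

Take $\lambda:=1/(2b^2)$, so that $|\lambda S_t(W_i)|\le1/2$. We apply Lemma \ref{lem:product} given $\eta_0$, and then use that the variables $S_0(W_i)$ are independent with mean at least one:
$$ E\,\prod_i(1-\lambda S_t(W_i))\ \le\ E\,\prod_i(1-\lambda S_0(W_i))\ \le\ (1-\lambda)^M\ \le\ e^{-\lambda M}. $$
Since $e^{-r}\le e^{r^2}(1-r)$ for $|r|\le1/2$, it follows that
$$ E\,e^{-\lambda\Sigma_t}\ \le\ e^{\lambda^2b^2M}\,e^{-\lambda M}\ =\ e^{-\lambda M/2}. $$
By Markov's inequality, for every $t$,
$$ P(D_t\le b)\ \le\ P(\Sigma_t\le b)\ \le\ e^{\lambda b-\lambda M/2}. $$
Letting $t\to\infty$ and recalling \eqref{eq:inclusion} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:rates}.a and \ref{th:rates}.b}\label{sec:space}

Exactly $j+1$ intervals with $L+1+j$ sites contain $[0,L]$. Lemmas \ref{lem:cleared} and \ref{lem:deviation} therefore give
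\begin{equation}\label{eq:gap}
P([0,L]\hbox{ contains no permanent blockade})\ \le\ \sum_{j\ge0}\,(j+1)\,C_1e^{-c_1(L+1+j)}\ =\ C_2\,e^{-c_1L}
\end{equation}
for a suitable $C_2<\infty$. This is part a.

The bound \eqref{eq:gap} holds whichever edges are cut. Cutting the two edges that bound an interval gives part b for paths.

On the cycle with $L$ vertices, define $\sigma(e)$ as before. If there is no permanent blockade, let $e$ be an edge for which $\sigma(e)$ is maximal. By \eqref{eq:nocross}, the process agrees up to time $\sigma(e)$ with the process on the path obtained by removing $e$. That process has no permanent blockade either. A union bound over the $L$ choices of $e$ gives part b for cycles, after decreasing $c$.

\section{Proof of Theorem \ref{th:rates}.c}\label{sec:time}

Both bounds balance the exponential cost of a long gap between permanent blockades against the diffusive time needed to relax inside it. The same balance produces the exponent $1/3$ for a random walk among random traps \cite{DV}. We start with a standard estimate.

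\begin{lemma}\label{lem:absorption}
For the process on a path with $m$ vertices, starting from any configuration, the probability that some edge is active at time $t$ is at most $2^{-\lfloor2t/m^2\rfloor}$.
\end{lemma}

\begin{proof}
Let $X_t(j)$ be the number of sites with opinion $j$, and let $Q_t:=\sum_jX_t(j)^2\le m^2$. The two arrows across an active edge with opinions $i$ and $j$ change $Q$ by $2\pm2(X(i)-X(j))$. Hence $Q$ has drift at least 4 as long as some edge is active, and the expected time until no edge is active is at most $m^2/4$. Whatever the starting configuration, this time exceeds $m^2/2$ with probability at most $1/2$. The lemma follows from the Markov property, since a configuration with no active edge is absorbing.
\end{proof}

Fix $t\ge1$, let $L:=\lceil t^{1/3}\rceil$, and let $A_t$ be the event that the opinion at the origin changes after time $t$.

\medskip\noindent{\bf Upper bound} --
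Suppose that $[-L,0]$ contains a permanent blockade $e$ and that $[0,L]$ contains a permanent blockade $e'$. Between these two edges, the process coincides at all times with the process in which $e$ and $e'$ are cut. The latter lives on a path that contains the origin and has at most $2L$ vertices. On $A_t$, this path has an active edge at time $t$. Summing over the $L^2$ possible pairs $(e,e')$, and using \eqref{eq:gap} and Lemma \ref{lem:absorption}, we obtain
$$ P(A_t)\ \le\ 2C_2\,e^{-c_1L}+L^2\,2^{-\lfloor t/(2L^2)\rfloor}\ \le\ C\exp(-ct^{1/3}) $$
for suitable $c,C>0$.

\medskip\noindent{\bf Lower bound} --
By \eqref{eq:gap} and translation invariance, a given edge is a permanent blockade with positive probability. No active arrow crosses such an edge. Consequently, there is an opinion $v$ such that, for the process on a half-line, the end site holds opinion $v$ at all times with some probability $p>0$.

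Let $i$ and $j$ be compatible opinions. Choose in $H$ a walk of positive length from $v$ to $i$ and another one from $j$ to $v$. Form a word by writing the first walk without its first letter, then $L$ copies of $i$, then $L$ copies of $j$, and finally the second walk without its last letter. This word has length $2L+r$, where $r$ does not depend on $L$. Its two end letters are incompatible with $v$, and it has exactly one active edge.

Fix an interval $I$ with $2L+r$ sites, and consider the three independent processes obtained by cutting the two edges that bound $I$. With probability $p^2$, the end sites of both half-lines hold opinion $v$ forever. With probability at least $\rho_*^{2L+r}$, where $\rho_*$ is the smallest density, the initial opinions in $I$ spell our word. In that case, until its displacement reaches $\pm L$, the active edge performs a random walk that jumps at rate one in each direction, and it is the only active edge in $I$. The function $\cos(\pi x/(2L))$ is an eigenfunction for this walk killed at $\pm L$, and is maximal at the starting point. The walk therefore survives up to time $t$ with probability at least
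$$ \exp\big(-2t\,(1-\cos(\pi/(2L)))\big)\ \ge\ \exp(-\pi^2t/(4L^2)). $$
When all these events occur, the two edges that bound $I$ are blockades up to time $t$, so cutting them has no effect. The process on $\Z$ then has an active edge in $I$ at time $t$. By translation invariance,
$$ P(\{0,1\}\hbox{ is active at time }t)\ \ge\ (2L+r)^{-1}\,p^2\,\rho_*^{2L+r}\,\exp(-\pi^2t/(4L^2)). $$
Independently of the past, with probability $1/4$, the first arrow after time $t$ that points at $0$ or $1$ is the arrow $1\to0$. If $\{0,1\}$ is active at time $t$, this arrow changes the opinion at the origin. Hence $P(A_t)\ge\exp(-Ct^{1/3})$ for $C$ large enough.

\section{Proof of Theorems \ref{th:main} and \ref{th:general}}\label{sec:end}

We have proved the bounds of Theorem \ref{th:rates} under \eqref{eq:standing}. The upper bound in part c shows that the origin, and by translation invariance every site, changes opinion finitely many times. Thus \eqref{eq:standing} implies fixation.

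For the converse we use \cite[Theorem 1.a]{LS17}, which states the following: under \eqref{eq:initial}, if the opinions can be split into two nonempty sets such that each opinion in one set is compatible with each opinion in the other, then the process on $\Z$ fluctuates. The result is formulated there for a connected opinion graph and a threshold. When such a splitting exists, the graph of compatible pairs is connected, and we may take it as the opinion graph with threshold one. A splitting exists exactly when $H$ is disconnected, so
\begin{equation}\label{eq:fluctuation}
\hbox{the process on $\Z$ fluctuates whenever $H$ is disconnected.}
\end{equation}
This proves Theorem \ref{th:general}. It remains to verify \eqref{eq:standing} in the cases of interest.

\begin{lemma}\label{lem:pair}
If there are two incompatible opinions $v$ and $v'$ with $N(v)\cap N(v')=\varnothing$, then \eqref{eq:standing} holds.
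\end{lemma}

\begin{proof}
The opinions $v$ and $v'$ are adjacent in $H$, and every other opinion is adjacent to at least one of them, so $H$ is connected. The sets $N(v)$ and $N(v')$ are disjoint and contain neither $v$ nor $v'$. Hence
$$ \rho(N(v))+\rho(N(v'))\ \le\ 1-\rho_v-\rho_{v'}\ <\ 1, $$
and we can take for $u$ one of the two opinions.
\end{proof}

In the constrained voter model with $F\ge2\theta+2$, the opinions $1$ and $F$ are incompatible, and
$$ N(1)=\{2,\ldots,\theta+1\}\qquad\hbox{and}\qquad N(F)=\{F-\theta,\ldots,F-1\} $$
are disjoint. Lemma \ref{lem:pair} then gives fixation and completes the proof of Theorem \ref{th:rates}. When $F\le2\theta+1$, the opinion $\lceil F/2\rceil$ is compatible with all the others, so the process fluctuates by \eqref{eq:fluctuation}. This proves Theorem \ref{th:main}.

The same argument handles product measures in which some densities vanish, after removing the absent opinions from $\Omega$. Assume that at least two opinions are present, and let $v$ and $v'$ be the smallest and the largest. If some opinion that is present lies within distance $\theta$ of both, it is compatible with all the others and the process fluctuates. Otherwise, Lemma \ref{lem:pair} applies and the process fixates.

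\begin{proof}[Proof of Corollary \ref{cor:graphs}]
Two opinions at distance larger than $2\theta$ satisfy the assumption of Lemma \ref{lem:pair}. A tree with diameter at most $2\theta$ has a vertex within distance $\theta$ of all the others, so \eqref{eq:fluctuation} applies.

Finally, assume that $\card N(i)<F/2$ for all $i$. Then
$$ \sum_i\rho(N(i))\ =\ \sum_j\rho_j\card N(j)\ <\ F/2, $$
so $\rho(N(u))<1/2$ for some $u$. If $H$ were disconnected, an opinion in a smallest component would be compatible with at least $F/2$ opinions, contrary to the assumption. Hence \eqref{eq:standing} holds.
\end{proof}

\end{document}
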